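\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{R})}
\newcommand{\C}[1]{\mathcal{C}^{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\step}[1]{\smallskip\noindent\textsl{#1}}

\title{On algebraic actions of semisimple groups:\\ one element is enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The closed disks of Poincar\'e and of Klein are two compactifications of the
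hyperbolic plane on which $\SL$ acts analytically. By the work of Schneider
\cite{Schneider} and Stowe \cite{Stowe}, they belong to a countable family of
pairwise non-conjugate analytic compactifications. Kloeckner \cite{K1} showed
that these two, called \emph{conformal} and \emph{projective}, are the only
members of the family that come from a linear representation. He also gave a
list of the analytic actions of $\SL$ on surfaces with this property. The
first half of the following definition is his.

\begin{defi}
Let $k\in\{1,2,\dots,\infty,\omega\}$. A $\C k$ action of a Lie group $G$ on a
manifold $M$ is \emph{$\C k$-algebraic} if there are a finite-dimensional real
representation $V$ of $G$ and an equivariant $\C k$ embedding $M\to\PP(V)$.

It is \emph{$\C k$-algebraic along a subgroup $\Gamma$} if there are a
finite-dimensional real vector space $V$, a $\C k$ embedding $\Phi:M\to\PP(V)$
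and, for each $\gamma\in\Gamma$, some $T_\gamma\in\mathrm{GL}(V)$ such that
$\Phi\circ\gamma=T_\gamma\circ\Phi$.
\end{defi}

In the second notion $G$ does not act on $V$. When $\Gamma$ is cyclic, one
only asks that a single diffeomorphism be the restriction of a projective
transformation. The method of \cite{K1}, which inspects the orbits in all
representations of $\SL$, does not apply under this hypothesis. Our main result
is that the two notions nevertheless agree, for all semisimple groups and in
all dimensions.

Throughout, $G$ is a connected semisimple Lie group with Lie algebra $\g$, and
$M$ is a compact connected manifold, possibly with boundary. We call a
subgroup $\Gamma$ \emph{unbounded} if $\Ad\Gamma$ is unbounded on each simple
ideal of $\g$. We call $\gamma\in G$ \emph{hyperbolic} if $\Ad\gamma$ has an
eigenvalue of modulus different from $1$ on each simple ideal. In $\SL$, every
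hyperbolic or parabolic element generates an unbounded subgroup.

\begin{theo}\label{main}
Consider a $\C k$ action of $G$ on $M$ and assume one of the following:
\begin{enumerate}
\item $k=\omega$, and the action is $\C\omega$-algebraic along an unbounded
subgroup;
\item $k=\infty$, and the action is $\C\infty$-algebraic along the subgroup
generated by a hyperbolic element.
\end{enumerate}
Then the action of $G$ is $\C k$-algebraic.
\end{theo}

Nothing is assumed about the orbits. For groups without compact factors, the
condition on the subgroup in the first case is necessary (Proposition
\ref{elliptic}). The theorem fails for every finite $k$, already for
compactifications of the hyperbolic plane (Proposition \ref{finite}). We do
not settle the case $k=\infty$ for unbounded subgroups without hyperbolic
elements.

The proof gives a criterion in which no equivariance appears.

\begin{theo}\label{criterion}
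Let $X\in\g$ be nilpotent, with a non-zero component in each simple ideal. An
analytic action of $G$ on $M$ is $\C\omega$-algebraic if and only if there is
an analytic embedding $f:M\to\R^N$ such that $t\mapsto f(\exp(tX)x)$ is a
rational map for every $x\in M$.
\end{theo}

Let us call an action \emph{weakly algebraic} if it satisfies one of the
hypotheses of Theorem \ref{main}. The classification theorems of \cite{K1}
then take the following stronger form. A compactification of a homogeneous
space is here a compact $G$-manifold with boundary containing it as a dense
open orbit, and conjugacies are of class $\C k$. Recall that every symmetric
space of non-compact type and rank one has infinitely many analytic
compactifications \cite{K2,K3}.

\begin{theo}\label{balls}
Let $G$ be the identity component of the isometry group of a real, complex,
quaternionic or octonionic hyperbolic space. Up to conjugacy, the weakly
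algebraic compactifications of this space are the balls of Poincar\'e and of
Klein if the curvature is constant, and the ball of Klein alone otherwise.
\end{theo}

Write $W_n=\mathrm{Sym}^n\R^2$ and, for $m\geqslant1$, put
$$F_m=\{[aP^{m+1}\oplus bP]\ ;\ P\in W_1\setminus\{0\},\ [a:b]\in\RP^1\}
\subset\PP(W_{m+1}\oplus W_1).$$
This is a Klein bottle with one open orbit if $m$ is odd, and a torus with two
open orbits if $m$ is even.

\begin{theo}\label{surfaces}
Up to conjugacy, the non-trivial weakly algebraic actions of $\SL$ on compact
connected surfaces are the following ones and their restrictions to compact
connected invariant subsurfaces:
\begin{itemize}
\item the actions on the projective planes $\PP(W_2)$ and $\PP(W_1\oplus\R)$,
\item the action on the Riemann sphere,
\item the diagonal action on $\RP^1\times\RP^1$,
\item the actions on the surfaces $F_m$, $m\geqslant1$,
\item the action on $\RP^1\times\mathbb S^1$ which is trivial on the second
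factor.
\end{itemize}
\end{theo}

\noindent\textsl{Remark.} This also corrects the list in the arXiv version of
\cite{K1}. The last action, which has no open orbit, is missing there. The tori
with four open orbits listed there do not occur: the four vectors used to
define them form two pairs of opposite vectors, so they give only two orbits.

\medskip
The analytic case of Theorem \ref{main} is modelled on the proof of the
Howe--Moore theorem \cite{HM}, with rationality in the role of invariance. An
unbounded sequence gives rationality along a unipotent flow. An analogue of
Mautner's lemma transfers it to a hyperbolic flow, and a hyperbolic element
controls the whole group. Section \ref{sec2} takes these steps in reverse
order, and Section \ref{sec3} contains the classifications.

\section{Linear systems and denominators}

\subsection{Notations}

The group acts on functions by $g\cdot\varphi=\varphi\circ g^{-1}$, and
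$Z\in\g$ acts by the derivation
$Z\varphi=\frac{d}{dt}\big|_{0}\exp(tZ)\cdot\varphi$. This is a representation
of $\g$, and $g\cdot(Z\varphi)=(\Ad(g)Z)(g\cdot\varphi)$. The supremum norm is
denoted by $\|\cdot\|$, and $C$ is a constant that may change from line to
line. In the analytic case, $\OO$ is the ring of analytic functions on $M$,
$\K$ is its fraction field and $\OO_x$ is the ring of germs at $x$. The latter
is a ring of convergent power series, also when $x\in\partial M$.

\subsection{Linear systems}

\begin{defi}
Let $\gamma\in G$. A \emph{$\gamma$-system} of class $\C k$ consists of an
operator $\T\varphi=j\,(\gamma\cdot\varphi)$, where $j$ is a positive $\C k$
function, and a finite-dimensional $\T$-invariant space $S\subset\C k(M)$
containing $1$ and the coordinates of an embedding of $M$ into some $\R^N$.
\end{defi}

Given an embedding $\Phi:M\to\PP(V)$ and a Euclidean norm on $V$, we call
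\emph{Veronese coordinates} of $\Phi$ the functions $x\mapsto q(v)/|v|^2$,
where $\Phi(x)=[v]$ and $q$ is a quadratic form. They embed $M$ into a
Euclidean space.

\begin{lemm}\label{veronese}
If $\Phi\circ\gamma=T\circ\Phi$, the Veronese coordinates of $\Phi$ form the
space of a $\gamma$-system.
\end{lemm}

\begin{proof}
Take $j=|T^{-1}v|^2/|v|^2$. Then $\T$ acts by $q\mapsto q\circ T^{-1}$.
\end{proof}

\subsection{Fatou's lemma}

A domain $\Lambda$ with fraction field $F$ is \emph{completely integrally
closed} if it contains every $a\in F$ for which there is $\delta\neq0$ with
$\delta a^i\in\Lambda$ for all $i\geqslant0$. Factorial rings, such as $\OO_x$,
have this property. So do the rings of real-valued valuations, and the property
passes from $\Lambda$ to $\Lambda[[\xi_1,\dots,\xi_d]]$
\cite[V, \S1, no.~4]{Bourbaki}. The first assertion below is known
\cite{Chabert}; we include its short proof.

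\begin{lemm}\label{fatou}
Let $\Lambda\supset\mathbb Q$ be completely integrally closed.
\begin{enumerate}
\item If $P,Q\in F[t]$ are coprime, $Q(0)=1$ and $P/Q\in\Lambda[[t]]$, then
$P,Q\in\Lambda[t]$.
\item If $X$ is a derivation of $\Lambda$, and $\ell\in\Lambda\setminus\{0\}$
satisfies $X^N(1/\ell)=0$ for some $N$, then $X\ell/\ell\in\Lambda$.
\end{enumerate}
\end{lemm}

\begin{proof}
A B\'ezout identity gives $\delta\in\Lambda\setminus\{0\}$ with
$\delta/Q\in\Lambda[[t]]$. Write $Q=\prod_{i=1}^d(1-\lambda_it)$ over an
algebraic closure. The coefficients of $1/Q$ are the complete symmetric
functions of the $\lambda_i$. By the Jacobi--Trudi formula, every symmetric
polynomial over $\mathbb Q$ in the $\lambda_i$ is a linear combination of
products of $d$ of these functions, so it lies in $\delta^{-d}\Lambda$. This
applies to all powers of the coefficients of $Q$. Hence $Q$, and then $P$, lie
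in $\Lambda[t]$.

For the second assertion, $Q=\ell\,e^{tX}(1/\ell)=1-tX\ell/\ell+\cdots$ is a
polynomial, and $\ell/Q=e^{tX}\ell$ lies in $\Lambda[[t]]$.
\end{proof}

\section{From a subgroup to the whole group}\label{sec2}

\subsection{Hyperbolic case}

Together with Lemma \ref{veronese}, the next result proves the second case of
Theorem \ref{main}.

\begin{prop}\label{hyperbolic}
Let $k\in\{\infty,\omega\}$ and let $\gamma$ be hyperbolic. A $\C k$ action
that has a $\gamma$-system $(\T,S)$ of class $\C k$ is $\C k$-algebraic.
\end{prop}

Let $\n^\pm$ be the space of those $X\in\g$ for which
$X_m=\Ad(\gamma)^mX$ tends to $0$ as $m\to\pm\infty$. Its elements are
nilpotent. The subalgebra generated by $\n^+$ and $\n^-$ is an ideal, because
the generalized eigenspaces of $\Ad\gamma$ for eigenvalues of modulus $1$
normalize $\n^\pm$. Since $\gamma$ is hyperbolic, this ideal is $\g$.

We shall lift the elements of $\n^\pm$ to first order operators compatible
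with $\T$. Let $X\in\n^+$ and choose $\theta\in(0,1)$ with
$|X_m|\leqslant C\theta^m$ for $m\geqslant0$. Put $u_m=\T^{-m}1$, so that
$\T^{-m}\varphi=u_m\,(\gamma^{-m}\cdot\varphi)$. Then
$$\T^{-m}X_m\T^m=X+h_m,\qquad
h_m=-X\log u_m=-\sum_{i=0}^{m-1}\gamma^{-i}\cdot(X_i\log u_1).$$
This is the usual series for the stable holonomy of a cocycle. It converges to
a function $h$ with $\|h-h_m\|\leqslant C\theta^m$. The $\C1$ norm of $h_m$
grows at most exponentially, so $h$ is H\"older continuous. The operator
$\widetilde X=X+h$ depends linearly on $X$, and
\begin{equation}\label{conj}
\T^m\widetilde X\,\T^{-m}=\widetilde{X_m}.
\end{equation}
Using $\T^{-1}$, we define $\widetilde X$ for $X\in\n^-$ in the same way. The
finite dimension of $S$ forces much more than H\"older regularity.

\begin{lemm}\label{regular}
The function $h$ is of class $\C k$.
\end{lemm}

\begin{proof}
Split $S$ according to the moduli of the eigenvalues of $\T$. Choose an adapted
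basis $\sigma_1,\dots,\sigma_n$, and let $\mu_i$ be the modulus attached to
$\sigma_i$. Since $1\in S$, we have for $m\geqslant1$
\begin{equation}\label{um}
u_m\leqslant Cm^n\sum_i\mu_i^{-m}|\sigma_i|.
\end{equation}
Fix $N$ with $\theta^{N-1}\max\mu_i\leqslant\min\mu_i$. Let $\ell$ be one of
the $\sigma_i$, with modulus $\mu$. The expression
$W=\ell^{N+1}X^N(1/\ell)$ is a polynomial in the $X^i\ell$, so it defines a
$\C k$ function on $M$. We have
\begin{align*}
X\ell+h_m\ell&=u_m\ \gamma^{-m}\cdot(X_m\T^m\ell),\\
W&=u_m^{N+1}\ \gamma^{-m}\cdot
\Big((\T^m\ell)^{N+1}X_m^N\frac{\T^m1}{\T^m\ell}\Big).
\end{align*}
The last bracket is linear in $\T^m1$, homogeneous of degree $N$ in
$\T^m\ell$, and homogeneous of degree $N$ in $X_m$. All norms on $S$ are
equivalent, so the bracket is bounded by $Cm^C\theta^m\mu^{(N+1)m}$. By
\eqref{um}, we conclude that
\begin{equation}\label{small}
|X\ell+h\ell|(x)+|W|(x)\leqslant Cm^C\theta^m
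\end{equation}
for all $x$ and $m\geqslant1$ such that
\begin{equation}\label{cond}
|\sigma_i(x)|\leqslant(\mu_i/\mu)^m\quad\text{whenever }\mu_i<\mu.
\end{equation}

\step{The analytic case.} Take $\mu$ minimal. Then \eqref{cond} is empty, so
$W=0$ and $X\ell+h\ell=0$. Lemma \ref{fatou}, applied in each $\OO_x$, shows
that $h=-X\ell/\ell$ is analytic.

\step{The smooth case.} Now $\ell$ could be flat at some points, so we let its
choice depend on the scale. We work in a chart, with balls intersected with a
half-space near $\partial M$. We claim that for each $r\geqslant1$, locally
uniformly in $x$ and for small $\rho$, the function $h$ is within
$\rho^{r-1/2}$ of a polynomial of degree $<r$ on $B(x,\rho)$. By Campanato's
characterization of H\"older spaces \cite{Campanato}, this property implies
that $h$ is $\C{r-1}$.

Suppose that the claim fails, for some $r$, on balls $B(x_\nu,\rho_\nu)$ with
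$(x_\nu)$ convergent and $\rho_\nu\to0$. Fix a free ultrafilter on the indices.
From now on, inequalities are meant for a set of indices in the ultrafilter.
Call a real sequence $(a_\nu)$ \emph{negligible} if
$|a_\nu|\leqslant\rho_\nu^K$ for every $K$. Let $\mathfrak o$ be the ring of
sequences with $|a_\nu|\leqslant\rho_\nu^{-\eta}$ for every $\eta>0$, modulo
the negligible ones. It is the ring of the real-valued valuation
$\lim\log|a_\nu|/\log\rho_\nu$ on Robinson's field \cite{LR}. Hence
$\Lambda=\mathfrak o[[\xi_1,\dots,\xi_{\dim M}]]$ is completely integrally
closed.

Taylor expansion at the points $x_\nu$ defines a ring homomorphism
$\varphi\mapsto\hat\varphi$ from smooth functions to $\Lambda$, and $X$ induces
a compatible derivation of $\Lambda$. Put $B_\nu=B(x_\nu,2\rho_\nu)$. For any
$K\geqslant1$ and any points $y_\nu\in B(x_\nu,\rho_\nu)$,
\begin{equation}\label{negl}
\hat\varphi=0\iff\sup_{B_\nu}|\varphi|\text{ is negligible}
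\iff\sup_{B(y_\nu,\rho_\nu^K)}|\varphi|\text{ is negligible}.
\end{equation}
Indeed, on balls whose radii are comparable to a positive power of
$\rho_\nu$, the supremum is negligible exactly when every derivative at the
centres is. This follows from Taylor's formula and the equivalence of norms on
polynomials of bounded degree.

Among the $\sigma_i$ with $\hat\sigma_i\neq0$, choose $\ell$ of minimal
modulus. For every $K>0$, condition \eqref{cond} holds on $B_\nu$ with
$m=\lfloor K|\log\rho_\nu|\rfloor$. By \eqref{small}, the suprema of
$|X\ell+h\ell|$ and $|W|$ on $B_\nu$ are negligible. Thus $\hat W=0$, and Lemma
\ref{fatou} gives $\psi=-X\hat\ell/\hat\ell\in\Lambda$.

Choose representatives for the coefficients of $\psi$. Let $\psi_R$ be its
truncation to degrees $<R$, viewed as a sequence of polynomials centred at
$x_\nu$. For each $R\geqslant r$, the Taylor coefficients of
$X\ell+\psi_R\ell$ of degree $<R$ are negligible. Therefore, on $B_\nu$,
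\begin{equation}\label{trunc}
|(h-\psi_R)\ell|\leqslant\rho_\nu^{R-1},\qquad
|\psi_R-\psi_r|\leqslant\rho_\nu^{r-1/4}.
\end{equation}
By assumption $|h-\psi_r|>\rho_\nu^{r-1/2}$ at some
$y_\nu\in B(x_\nu,\rho_\nu)$. The function $h$ is H\"older and the gradient of
$\psi_r$ is at most $\rho_\nu^{-1}$ on $B_\nu$. So there is $K$ such that
$|h-\psi_r|>\frac12\rho_\nu^{r-1/2}$ on $B(y_\nu,\rho_\nu^K)$. By
\eqref{negl}, there is $K'$ such that $|\ell|\geqslant\rho_\nu^{K'}$ somewhere
in this ball. For $R>r+K'+1$, this contradicts \eqref{trunc}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hyperbolic}]
Regard the $\widetilde X$, $X\in\n^+\cup\n^-$, as elements of the Lie algebra
$\g\ltimes\C k(M)$, and let $\mathfrak a$ be the subalgebra they generate. It
maps onto $\g$, with a kernel $\mathfrak z$ made of functions.

\step{The lifts generate a copy of $\g$.} By \eqref{conj}, the brackets of
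bounded length span a finite-dimensional space invariant under conjugation by
$\T$. So each $\varphi\in\mathfrak z$ lies in a finite-dimensional
$\gamma$-invariant space of functions. The $\gamma^m\cdot\varphi$ are bounded
in supremum norm, hence in $\C1$ norm. For $X\in\n^\pm$ we get
$\|X\varphi\|=\|X_m(\gamma^m\cdot\varphi)\|\to0$. Thus $\mathfrak z$ is
central.

By Whitehead's lemma,
$\mathfrak a=\mathfrak z\oplus[\mathfrak a,\mathfrak a]$ with
$[\mathfrak a,\mathfrak a]\simeq\g$, and this splitting is $\T$-invariant. The
$\mathfrak z$-components of $\widetilde X$ and $\widetilde{X_m}$ then have the
same supremum norm. Since $X_m\to0$, they vanish. So $\mathfrak z=0$, and we
have a representation $Z\mapsto\widetilde Z=Z+h_Z$ of $\g$ on $\C k(M)$.

\step{The space $S$ lies in a finite-dimensional submodule.} Let $E$ be the
union of the finite-dimensional $\T$-invariant subspaces of $\C k(M)$. It is a
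$\g$-module by \eqref{conj}. For $s\in E$ and $X\in\n^+$,
$$\|\widetilde X^Ns\|=\|\T^{-m}\widetilde{X_m}^N\T^ms\|
\leqslant C_N\,C^m\theta^{Nm},$$
where $C$ does not depend on $N$. So $\widetilde X^Ns=0$ for large $N$, and
the same holds for $\n^-$. In particular $e^{\widetilde X}$ is defined on $E$.
It follows that the set of elements of $\g$ acting locally nilpotently on $E$
is invariant under $e^{\ad X}$ for $X\in\n^\pm$. Its span is an ideal
containing $\n^\pm$, so this set contains a basis of $\g$. By the
Poincar\'e--Birkhoff--Witt theorem, the submodule $S'$ generated by $S$ has
finite dimension.

\step{The embedding.} Let $e:M\to S'^*$ be the evaluation map. Since
$S\subset S'$, its projectivization $[e]$ is a $\C k$ embedding. For the dual
representation,
$$\frac d{dt}\Big|_0e(\exp(tZ)x)=Z\,e(x)+h_Z(x)\,e(x).$$
Hence $[e]$ is equivariant for the universal cover of $G$. The kernel of this
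covering is central, so it acts on $S'^*$ through a finite group. It fixes
each line $[e(x)]$, hence each tensor $e(x)\otimes e(x)$. These tensors span a
representation of $G$, and $[e\otimes e]$ is the required embedding.
\end{proof}

\subsection{Parabolic case}

We now prove Theorem \ref{criterion}. Its condition is necessary: in any
representation $\exp(tX)$ is polynomial in $t$, so the Veronese coordinates of
an equivariant embedding will do.

Conversely, let $f=(f_1,\dots,f_N)$ be as in the theorem. The Jacobson--Morozov
theorem gives $H,Y\in\g$ with
$$[H,X]=2X,\qquad[H,Y]=-2Y,\qquad[X,Y]=H.$$
Let $A\subset\OO$ be the $\R$-algebra generated by the $f_i$ and their iterated
derivatives along $\g$, and let $L\subset\K$ be its fraction field. Both are
$\g$-invariant. The next statement is our substitute for Mautner's lemma. It
uses compactness only through the fact that the elements of $A$ are bounded.

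\begin{lemm}\label{mautner}
The field $L$ is generated by eigenvectors of $H$ with integer eigenvalues.
\end{lemm}

\begin{proof}
For $\varphi\in L$ put $\varphi_t=\sum t^iX^i\varphi/i!\in L[[t]]$. The map
$\varphi\mapsto\varphi_t$ is a ring homomorphism. With $\g$ acting on the
coefficients, we have
\begin{equation}\label{flow}
X\varphi_t=\partial_t\varphi_t,\qquad
(Z\varphi)_t=(e^{t\ad X}Z)\,\varphi_t\quad(Z\in\g).
\end{equation}
By Kronecker's criterion, a series $\sum a_it^i$ over a field is rational if
and only if $\det(a_{i+l})_{0\leqslant i,l\leqslant d}=0$ for all large $d$.
For $(f_i)_t$, these determinants are analytic functions on $M$. By Baire's
theorem, there is a point at which none of those that are not identically zero
vanishes. The hypothesis at this point shows that $(f_i)_t\in L(t)$ (compare
\cite[Corollary 35]{Binyamini}). Since $\ad X$ is nilpotent, \eqref{flow} then
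gives $\varphi_t\in L(t)$ for every $\varphi\in L$.

We may therefore expand at $t=\infty$:
$$\varphi_t=\sum_{i\geqslant m}c_it^{-i},\qquad c_i\in L,\quad c_m\neq0,
\qquad Xc_{i+1}=-ic_i.$$
The leading coefficient $c_m$ belongs to the $H$-invariant subfield
$L_0=\ker X$.

\step{The field $L_0$.} Let $\varphi\in A\setminus\{0\}$. Write
$\varphi_t=P/Q$ with $P,Q\in\OO[t]$, and choose $x$ where the leading
coefficients of $P$ and $Q$ do not vanish. By analyticity,
$P(t)(x)/Q(t)(x)$ is the bounded function $\varphi(\exp(-tX)x)$. Hence
$m\geqslant0$. On the other hand, \eqref{flow} gives
$$(Y\varphi)_t=(Y+tH-t^2\partial_t)\varphi_t
=\big((H+m)c_m\big)\,t^{1-m}+O(t^{-m}).$$
Iterating, the coefficient of $t$ in $(Y^{m+1}\varphi)_t$ is
$H(H+1)\cdots(H+m)c_m$. It must vanish, because $Y^{m+1}\varphi\in A$. So
$c_m$ is a sum of eigenvectors of $H$ in $L_0$ with integer eigenvalues.

If $\varphi/\varphi'\in L_0$ with $\varphi,\varphi'\in A\setminus\{0\}$, then
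$\varphi/\varphi'=\varphi_t/\varphi'_t$ is the quotient of the two leading
coefficients. Thus $L_0$ is generated by such eigenvectors.

\step{The remaining generator.} Assume $L\neq L_0$. Take
$\varphi\notin L_0$, and let $i$ be the least non-zero index with $c_i\neq0$.
Then $Xc_i=0$, and $\tau=-c_{i+1}/(ic_i)$ satisfies $X\tau=1$.

Any $\tau$ with $X\tau=1$ generates $L$ over $L_0$. Indeed, for
$\varphi\in L$ write $\varphi_t=R(t+\tau)$ with $R$ rational over $L$. The
first identity of \eqref{flow} shows that $R$ is defined over $L_0$, and
$\varphi=R(\tau)$.

It remains to choose $\tau$ with $X\tau=1$ and $H\tau=-2\tau$. If $L_0$
contains an eigenvector $c$ with eigenvalue $\lambda\neq0$, take
$Yc/(\lambda c)$. Otherwise $H$ vanishes on $L_0$. The element
$b=H\tau+2\tau$ lies in $L_0$, and we take $\tau-b/2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{criterion}]
As in Sumihiro's linearization theorem \cite{Sumihiro}, a divisor supplies the
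linear system; here it is a divisor of poles. For $z>0$ put
$a_z=\exp((\log z)H)$. If $H\varphi=i\varphi$ in $\K$, then
$a_z\cdot\varphi=z^i\varphi$. So Lemma \ref{mautner} gives
$$a_z\cdot f_i=P_i(z)/Q_i(z),$$
with $P_i,Q_i\in\K[z]$ coprime and $Q_i(1)=1$. The Taylor coefficients of the
left side at $z=1$ lie in $\OO$. By Lemma \ref{fatou}, applied in each $\OO_x$
with $t=z-1$, the coefficients of $P_i$ and $Q_i$ lie in $\OO$.

For $b>0$, the identity $a_{bz}\cdot f_i=a_b\cdot(a_z\cdot f_i)$ gives two
expressions in lowest terms for one rational function of $z$. They are
proportional, and the value $z=1$ determines the factor:
$$Q_i(bz)=Q_i(b)\,\big(a_b\cdot Q_i(z)\big),\qquad
P_i(bz)=Q_i(b)\,\big(a_b\cdot P_i(z)\big).$$
Taking $z=1/b$ shows that $Q_i(b)$ vanishes nowhere on $M$. By continuity in
$b$, it is positive.

Let $Q=\prod Q_i$ and $\T\varphi=Q(2)\,(a_2\cdot\varphi)$. The coefficients of
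the polynomials $Q$ and $P_iQ/Q_i$ are eigenvectors of $\T$ or zero. Their span
contains $Q(1)=1$ and $P_i(1)=f_i$, so it is the space of an $a_2$-system.
Finally $a_2$ is hyperbolic, since it multiplies each component of $X$ by $4$.
Proposition \ref{hyperbolic} applies.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of the first case of Theorem \ref{main}]
Let $\Gamma$ be unbounded and let $\Phi$ and $T_\gamma$ be as in the
definition. We check the criterion of Theorem \ref{criterion}.

\step{Choice of the flow.} There is a sequence $\gamma_m\in\Gamma$ such that
$\Ad\gamma_m$ tends to infinity on all simple ideals at once. Indeed, suppose
this is achieved for the first $i-1$ ideals. If the sequence is unbounded on
the $i$-th, extract a subsequence. If not, take $\delta_m\in\Gamma$ tending to
infinity on the $i$-th ideal, and use $\gamma_{n(m)}\delta_m$ with $n(m)$
growing fast enough.

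On each ideal $\Ad\gamma_m$ has determinant $1$, so its least singular value
tends to $0$. After extraction we find $X_m\to X$ in $\g$, where $X$ has a
non-zero component in each simple ideal, such that
$$\Ad(\gamma_m)X_m=\varepsilon_mZ_m,\qquad |Z_m|=1,\qquad
\varepsilon_m\to0^+.$$
The eigenvalues of $\ad X_m$ tend to $0$, so $X$ is nilpotent.

\step{Rationality of its orbits.} Fix $x\in M$. Put $y_m=\gamma_mx$, and let
$U_m$ be $T_{\gamma_m}^{-1}$ rescaled to have norm $1$. We may assume that
$\lambda_m=(U_m,Z_m,y_m)$ converges to a point $\lambda_\infty$ of
$\mathrm{End}(V)\times\g\times M$. Let $v$ be an analytic lift of $\Phi$ to
$V\setminus\{0\}$ near $\lim y_m$. For $\lambda=(U,Z,y)$ near $\lambda_\infty$
and small $t$, set
$$F(t,\lambda)=U\,v(\exp(tZ)y)=\sum_{i\geqslant0}F_i(\lambda)t^i.$$
For each real $t$ and all large $m$, equivariance gives
\begin{equation}\label{zoom}
\Phi(\exp(tX_m)x)=[F(\varepsilon_mt,\lambda_m)].
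\end{equation}

We use the Bautin ideal (see \cite{FY}), that is, the ideal $I$ of analytic
germs at $\lambda_\infty$ generated by the components of all the $F_i$. It is
generated by the components of $F_0,\dots,F_d$ for some $d$. In the ring of
germs in $(t,\lambda)$, the components of $\sum_{i>d}F_it^{i-d-1}$ belong to
$(I,t^l)$ for every $l$. By Krull's intersection theorem they belong to $(I)$.
Hence, near $(0,\lambda_\infty)$,
$$\Big|F(t,\lambda)-\sum_{i\leqslant d}F_i(\lambda)t^i\Big|
\leqslant C|t|^{d+1}\max_{i\leqslant d}|F_i(\lambda)|.$$

Let $p_m(t)=\sum_{i\leqslant d}F_i(\lambda_m)\varepsilon_m^it^i$, and let
$n_m$ be the largest norm of its coefficients. It is positive, as
$F_0(\lambda_m)\neq0$. For fixed $t$ and large $m$ we obtain
$$|F(\varepsilon_mt,\lambda_m)-p_m(t)|
\leqslant C|t|^{d+1}\varepsilon_mn_m.$$
A subsequence of $p_m/n_m$ converges to a non-zero polynomial $p$. By
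\eqref{zoom}, $\Phi(\exp(tX)x)=[p(t)]$ whenever $p(t)\neq0$. So the Veronese
coordinates of $\Phi$ satisfy the condition of Theorem \ref{criterion}.
\end{proof}

\subsection{Elliptic case}

\begin{prop}\label{elliptic}
Suppose that $\Ad\Gamma$ is bounded on a non-compact simple ideal $\g_1$. Then
$G$ has an analytic action on a closed manifold which is $\C\omega$-algebraic
along $\Gamma$ but is not $\C1$-algebraic.
\end{prop}

\begin{proof}
Let $M$ be the quotient of the adjoint group of $\g_1$ by a cocompact lattice,
which exists by \cite{Borel}. The group $\Gamma$ acts through a compact
subgroup, so it preserves an analytic Riemannian metric. A large enough finite
sum of eigenspaces of the Laplacian gives an analytic $\Gamma$-equivariant
embedding into a vector space, hence into a projective space.

In an algebraic action on a compact manifold, each orbit of a unipotent flow
converges to a fixed point of the flow. Here the non-zero elements of $\g_1$
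vanish nowhere.
\end{proof}

\section{Classification of weakly algebraic actions}\label{sec3}

By Theorem \ref{main}, we only have to consider compact invariant $\C\infty$
submanifolds $M\subset\PP(V)$, where $V$ is a representation of $G$.

\subsection{Compactifications of hyperbolic spaces}

\begin{proof}[Proof of Theorem \ref{balls}]
Write the space as $G/K$, with Cartan decomposition
$\g=\kk\oplus\mathfrak p$ and Cartan involution $\vartheta$. Choose
$H_0\in\mathfrak p$ so that the positive eigenvalues $\beta$ of $\ad H_0$ are
$1$ in constant curvature, and $1$ and $2$ otherwise. Give $V$ a scalar product
for which $\kk$ is skew and $\mathfrak p$ is symmetric. Since $K$ is compact
and connected, the base point is $[v]$ with $v$ fixed by $K$. Decompose
$$v=\sum_{\kappa\geqslant0}v_\kappa,\qquad
H_0v_\kappa=(\lambda-\kappa)v_\kappa,\qquad v_0\neq0.$$

\step{The exponents.} Let $Z\neq0$ satisfy $[H_0,Z]=\beta Z$. Then $Z$ and
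$\vartheta Z$ generate a copy of $\mathfrak{sl}_2(\R)$ with standard diagonal
element $2H_0/\beta$, and its rotation $Z+\vartheta Z$ kills $v$. In
particular $Zv_0=0$. The module $W_n$ contains a non-zero rotation-invariant
vector only for even $n$. This vector is a power of a sum of two squares, so
its non-zero components have weights $n,n-4,\dots,-n$.

Taking $\beta=1$, we see that $\lambda>0$, that all $\kappa$ with
$v_\kappa\neq0$ are integers, and that $v_2\neq0$. If the curvature is not
constant, taking $\beta=2$ shows that these $\kappa$ are even. So the least
positive exponent $\kappa_1$ is $1$ or $2$, and it can be $1$ only in constant
curvature.

\step{The closure of the orbit.} With $y=e^{-s}$, the ray $\exp(sH_0)[v]$ is
$c(y)=[\sum y^\kappa v_\kappa]$, and $M=K\cdot c([0,1])$. The point $[v_0]$ is
fixed by the parabolic subgroup attached to the ray, which is maximal, and is
not fixed by $G$. So $K[v_0]$ is the sphere at infinity.

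The ray has Euclidean radius $\tanh(s/2)$ in Poincar\'e's ball and $\tanh s$ in
Klein's. Thus $u=y^{\kappa_1}$ is an analytic radial coordinate near the
boundary of the first ball if $\kappa_1=1$, and of the second if $\kappa_1=2$.
The orbit map extends to an equivariant homeomorphism $\varphi$ from that ball
onto $M$.

The space $\kk v_0$ is spanned by the weight vectors
$(Z+\vartheta Z)v_0=(\vartheta Z)v_0$. They are orthogonal to $v$, hence to
every $v_\kappa$. So $c$ lies in the subspace $\PP((\kk v_0)^\perp)$, which is
transverse to $K[v_0]$. Near $[v_0]$, this subspace meets $M$ in a smooth arc
tangent to $v_{\kappa_1}$, on which $u$ is a parameter. Therefore
$u^{\kappa/\kappa_1}$ is smooth whenever $v_\kappa\neq0$, that is, $\kappa_1$
divides $\kappa$. It follows that $\varphi$ is an analytic embedding.

\step{Existence.} The line $\bigwedge^{\dim\kk}\kk\subset\bigwedge^{\dim\kk}\g$
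has stabilizer $K$. In non-constant curvature its exponents are even, so the
map $\varphi$ above embeds Klein's ball. In constant curvature the two balls
lie in $\PP(\R^{n,1})$ and in the quadric of $\PP(\R^{n,1}\oplus\R)$. They are
not conjugate, since rays converge at the different rates $e^{-2s}$ and
$e^{-s}$.
\end{proof}

\subsection{Finite differentiability}

\begin{prop}\label{finite}
There are analytic actions of $\SL$ on the closed disk which are
$\C k$-algebraic along the diagonal subgroup for every finite $k$, but are not
$\C1$-algebraic.
\end{prop}

\begin{proof}
Let $p\geqslant3$, and let $z=x+\imath y$ range over the closed upper
half-plane with $\infty$ added. The $p$-th compactification of Schneider and
Stowe has the chart $(x,w)$, where $w=y^{2/p}$, and the chart $(x',w')$
obtained in the same way from $-1/z$. With $R=x^2+w^p$, we have $x'=-x/R$ and
$w'=wR^{-2/p}$. Consider
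$$\Phi=[\,1:x:w:R^{k+1}:R^{k+1}x':R^{k+1}w'\,].$$
This map is a $\C k$ injective immersion on the first chart, and
$z\mapsto-1/z$ exchanges its two triples of coordinates. The first coordinate
vanishes only at $\infty$, so $\Phi$ is a $\C k$ embedding. All six coordinates
are homogeneous under dilations of $z$, which proves the first claim.

The ray $y=e^{-s}$ converges at the rate $e^{-2s/p}$, and a $\C1$ embedding
preserves this rate. In a representation the rate is $e^{-s}$ or $e^{-2s}$, by
the computation of the exponents above.
\end{proof}

\subsection{Surfaces}

\begin{proof}[Proof of Theorem \ref{surfaces}]
The listed actions are algebraic: use the quadric in $\PP(W_2\oplus\R)$ for the
sphere, and Segre embeddings for the two products. Conversely, let
$M\subset\PP(V)$ be a compact connected smooth invariant surface with a
non-trivial action. We may assume that $M$ spans $V$. Let $X,H,Y$ be the
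standard basis of $\mathfrak{sl}_2(\R)$.

\step{Slices.} We use the simplest case of the local structure theorem of
\cite{BLV}. Let $p=[v_0]\in M$, where $Xv_0=0$ and $v_0$ has weight $n>0$.
Choose a linear form $\ell$ with $\ell Y=0$, $\ell H=n\ell$ and $\ell(v_0)=1$.
On the affine chart $\{\ell=1\}$, the function $x(v)=\ell(Xv)/n$ satisfies
$x(\exp(tY)v)=x(v)+t$. So in this chart $M$ is the product of $\R$ with the
smooth curve $\Sigma=M\cap\{x=0\}$.

The flow of $H$ is diagonal in suitable affine coordinates centred at $p$, and
it preserves $\Sigma$. One of these coordinates, $w$, is a parameter on
$\Sigma$ near $p$. If its weight is zero, $\Sigma$ is pointwise fixed near $p$.
Otherwise each coordinate is a smooth homogeneous function of $w$ on $\Sigma$
near $p$, hence a monomial.

Now let $n$ be the highest weight of $V$, with weight space $V_n$. Limits under
$\exp(sH)$ show that $M$ meets $\PP(V_n)$. Suppose that $w$ has weight zero at
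every $p\in M\cap\PP(V_n)$. Then the intersection of $M$ with
$G\cdot\PP(V_n)\simeq\RP^1\times\PP(V_n)$ is open and closed in $M$. So $M$ is
the product of $\RP^1$ with a circle or a segment.

In the remaining case, fix $p\in M\cap\PP(V_n)$ at which $w$ has weight
$-m<0$. Near $p$, the surface $M$ lies in
$$\Pi=\Big\{\Big[\exp(xY)\sum_{i=0}^dw^iv_i\Big]\ ;\ (x,w)\in\R^2\Big\},$$
where $v_i$ has weight $n-im$ and $v_1,v_d\neq0$. By invariance, $M$ contains
at least one of the two halves $\pm w\geqslant0$ of $\Pi$.

\step{The vector fields.} The parametrization of $\Pi$ is polynomial with a
polynomial inverse. The vector fields generating the action on $\PP(V)$ are
tangent to half of $\Pi$, hence to all of it, and they are polynomial in
$(x,w)$. Those of $Y$ and $H$ are $\partial_x$ and
$-2x\partial_x-mw\partial_w$. The bracket relations force that of $X$ to be
$$-(x^2+cw^{4/m})\,\partial_x-(mxw+bw^{1+2/m})\,\partial_w,$$
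where $c=0$ unless $m$ divides $4$, and $b=0$ unless $m$ divides $2$. Replacing
$x$ by $x+\frac bmw^{2/m}$, rescaling $w$ and changing the $v_i$ accordingly,
we may assume $b=0$ and $c\in\{0,\pm1\}$.

For small $t$, the flow of $X$ sends $w$ to
$w\,\big((1+tx)^2-ct^2w^{4/m}\big)^{-m/2}$. This must be rational in $t$, which
excludes $m=1$, $c\neq0$. In each remaining case, our three fields are those of
a model surface $M_0$ on a Zariski open set $\Omega\simeq\R^2$:
$$\begin{array}{c|cccc}
(m,c)&(4,\pm1)&(2,1)&(2,-1)&(m,0)\\ \hline
M_0&\PP(W_2)&\RP^1\times\RP^1&\text{Riemann sphere}&F_m
\end{array}$$
In the first three columns, the numbers $x\pm\sqrt{cw^{4/m}}$ are respectively
the roots of the quadratic form, the two coordinates, and a point of the sphere
with its conjugate. In the last column, $\Omega$ is the set of points
$[P^{m+1}\oplus wP]$ with $P=(1,x)$.

The parametrization of $\Pi$ thus defines an equivariant rational map $\varphi$
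from $M_0$ to $\PP(V)$. Its indeterminacy set is finite and invariant, and
$M_0$ has no fixed point. So $\varphi$ is analytic on $M_0$. Any two points of
$G\Omega$ can be moved simultaneously into $\Omega$, so $\varphi$ is an
injective immersion on $G\Omega$. In the first three columns $G\Omega=M_0$, and
$\varphi$ is an embedding.

\step{The second circle of $F_m$.} In the last column, $G\Omega$ is the
complement of one circular orbit. The field of $X$ vanishes on $\{x=0\}$, so
$Xv_i=0$ for all $i$. The circle is sent onto the orbit of $q=[v_d]$, which is
disjoint from $\varphi(G\Omega)$. Let $e>0$ be minimal with $v_{d-e}\neq0$.
Then $M$ contains $q$ and a half-curve
$$[v_d+w^{-e}v_{d-e}+\dots+w^{1-d}v_1+w^{-d}v_0],\qquad |w|\to\infty.$$

Suppose that $v_d$ has weight $0$. Then $q$ is fixed, and $T_qM$ is a
two-dimensional representation containing the weight $em>0$. Hence $e=m=1$.
With $\iota_i:W_{d-i}\to V$ the equivariant maps determined by the $v_i$, the
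map $\varphi$ factors through
$$\PP(W_1\oplus\R)\to\PP(V),\qquad
[P\oplus a]\mapsto\Big[\sum a^i\iota_i(P^{d-i})\Big].$$
This is an embedding, because $v_{d-1}\neq0$. The surface $M$ contains the
dense orbit of its image, so it equals this image.

Suppose that $v_d$ has positive weight. The half-curve is killed by $X$, so it
lies in the slice of $M$ at $q$. This slice is monomial in its parameter
$w^{-e}$. So $e$ divides $d$ and $d-1$, and $e=1$. Hence $\varphi$ is an
embedding of $F_m$, and its image contains a neighbourhood of $q$ in $M$.

\step{Conclusion.} In all cases where $\varphi$ is an embedding, every orbit of
$\varphi(M_0)$ accumulates at $p$ or $q$, and near these points $M$ is
contained in $\varphi(M_0)$. So $M\cap\varphi(M_0)$ is open and closed in $M$,
and $M$ is an invariant subsurface of $\varphi(M_0)$.
\end{proof}

\end{document}
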